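\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,text={160mm,230mm},centering]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\bP}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\diam}{diam}

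\begin{document}

\title[SRB measures and entropy in a Banach space]
{SRB Measures and the Ledrappier--Young Formula for Random Dynamical Systems in a Banach Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $C^{1+\alpha}$ random dynamical systems with negative index of compactness on a separable Banach space. An invariant measure with finite entropy and a positive Lyapunov exponent is shown to be SRB if and only if it satisfies Pesin's entropy formula. Zero exponents are allowed, the support need not be compact or finite dimensional, and neither the maps nor their derivatives need be injective. This strengthens theorems of Blumenthal--Young and Luo--Zhao. In the same generality we prove that unstable conditional measures of ergodic measures are exact dimensional and satisfy the Ledrappier--Young formula.
\end{abstract}

\keywords{random dynamical systems, SRB measure, zero Lyapunov exponents, Ledrappier--Young formula, Banach spaces}
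\subjclass[2020]{37A35, 37C45, 37H15, 37L55}
\maketitle

\section{Introduction and setting}\label{S1}

\subsection{Introduction}
An invariant measure with a positive Lyapunov exponent is called SRB when its conditional measures along unstable manifolds are absolutely continuous. For $C^2$ diffeomorphisms of compact manifolds this happens exactly when Pesin's entropy formula holds, that is, when the entropy equals the sum of the positive exponents. Ledrappier and Strelcyn \cite{LS} derived the formula from the SRB property. Ledrappier \cite{L} proved the converse in the absence of zero exponents, and Ledrappier and Young \cite{LY1} proved it in general. In \cite{LY2} they expressed the entropy of an arbitrary ergodic measure through its exponents and the dimensions of its unstable conditional measures.

In finite dimensions these results have been extended in several directions. See \cite{BL,QQX} for random diffeomorphisms, \cite{QZ,QX} for endomorphisms, and \cite{Br} for $C^{1+\alpha}$ diffeomorphisms. Recently Tong \cite{To}, completing work begun in \cite{GTY}, obtained the formula of \cite{LY2} for $C^1$ diffeomorphisms with a dominated splitting.

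In infinite dimensions, multiplicative ergodic theorems are available in great generality \cite{Th,LL,GQ}. Li and Shu characterized SRB measures for random systems in a Hilbert space \cite{LiS1} and proved Ruelle's inequality in a Banach space \cite{LiS2}. Blumenthal and Young \cite{BY} obtained the characterization for an injective $C^2$ map of a Banach space with injective derivative. They assume that the measure has no zero exponent and lives on a compact set of finite box-counting dimension, and they state the expectation that the first restriction is unnecessary. It is a serious one, because the flow direction of an autonomous equation carries a zero exponent. Luo and Zhao \cite{LZ} proved the random version. They allow zero exponents when deducing the entropy formula from the SRB property, but their converse \cite[Theorem B]{LZ} keeps both restrictions. As far as we know, this is the strongest earlier result in Banach spaces.

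The present paper removes both restrictions. It also dispenses with the compact invariant set and with injectivity, and lowers the regularity to $C^{1+\alpha}$ (Theorem \ref{ThA}). Under the same assumptions it proves the formula of \cite{LY2}, which measures exactly how far Pesin's formula fails (Theorem \ref{ThB}).

Two points in the proof should be singled out. First, some set of positive measure always has fibers of finite box-counting dimension (Proposition \ref{P:dim}). This is a measurable version of the covering arguments of Mallet-Paret and Ma\~n\'e \cite{MP,M2}; see also \cite{Th}. Second, we never construct transversals or estimate holonomies. Cone invariance and Lusin's theorem show that a sufficiently precise position in the distant past almost determines the present unstable leaf (Lemma \ref{L:key}). This is turned into an entropy estimate by comparing cylinders with products of coarse conditional probabilities, a device that appears in Tong's paper \cite{To}, where it is combined with H\"older holonomies. The partitions and the convexity argument are adapted from \cite{M1,LS,L,LY1}, and the upper bound for dimension follows \cite{LY2}.

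Section \ref{S2} contains preliminaries and the covering argument. Section \ref{S3} introduces Lyapunov norms, and Section \ref{S4} treats unstable manifolds, their volumes and the associated partitions. The main results are proved for ergodic measures in Section \ref{S5}, and Section \ref{S6} deals with the non-ergodic case.

\subsection{Settings and statements of the main results}
Let $\bP$ be a Borel probability measure on a Polish space $\Om$, and let $\theta$ be an invertible ergodic transformation preserving $\bP$. Let $(\cB,|\cdot|)$ be a separable real Banach space, with closed balls $B(v,r)$. We consider a measurable skew product
\[
\Phi:\Om\times\cB\to\Om\times\cB,\qquad \Phi(\om,v)=(\theta\om,f_\om(v)),
\]
and a $\Phi$-invariant probability measure $\mu$ with marginal $\bP$. After deleting a null set from $\Om$ and changing its topology, we may take $\theta^{\pm1}$ and $\Phi$ to be Borel. Write $f^n_\om=f_{\theta^{n-1}\om}\circ\dots\circ f_\om$, and let $h(\mu|\bP)$ be the entropy of $(\Phi,\mu)$ relative to the base.

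\medskip\noindent\textbf{Basic assumptions.}
\begin{enumerate}
\item[(A1)] There are $\alpha\in(0,1]$ and a measurable function $K\ge1$ with $\log K\in L^1(\mu)$ such that the following holds for $\mu$-a.e.\ $(\om,v)$, with $K=K(\om,v)$. The map $f_\om$ is Fr\'echet differentiable at every point of $B(v,1/K)$, and for $w,w'$ in this ball
\[
|Df_\om(w)|\le K,\qquad |Df_\om(w)-Df_\om(w')|\le K|w-w'|^\alpha .
\]
\item[(A2)] For $\mu$-a.e.\ $(\om,v)$,
\[
\kappa(\om,v):=\lim_{n\to\infty}\frac1n\log|Df^n_\om(v)|_{\rm ic}<0 .
\]
Here $|A|_{\rm ic}$ is the infimum of those $r$ for which finitely many balls of radius $r$ cover $A(B(0,1))$.
\end{enumerate}

For comparison, \cite[Theorem B]{LZ} assumes the following.
\begin{enumerate}
\item[(H1)] Each $f_\om$ is $C^2$ and injective, with injective derivative.
\item[(H2)] $\mu$ is carried by an invariant random compact set, and $\log^+$ of the $C^2$ norm of $f_\om$ on a neighborhood of fixed size of its fiber is integrable.
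\item[(H3)] Condition (A2) holds.
\item[(H4)] There is no zero exponent.
\item[(H5)] With positive probability the fiber in (H2) lies in a fixed compact set of finite box-counting dimension.
\end{enumerate}
Conditions (H1) and (H2) imply (A1) with $\alpha=1$.

Since the maps need not be injective, we work in the space of orbits
\[
X=\{x=(\om,(x_n)_{n\le0}):\ x_{n+1}=f_{\theta^n\om}(x_n)\text{ for all }n<0\},
\]
a Borel subset of the Polish space $\Om\times\cB^{\Z_{\le0}}$. Put $x_n=f^n_\om(x_0)$ for $n>0$, and $\pi x=x_0$. The shift $Tx=(\theta\om,(x_{n+1})_{n\le 0})$ is a Borel automorphism of $X$. The measure $\mu$ has a unique $T$-invariant lift, again denoted by $\mu$. The lift has the same relative entropy, and is ergodic if the original measure is.

Suppose that $\mu$ is ergodic. By Theorem \ref{MET} it has finitely many positive Lyapunov exponents $\la_1>\dots>\la_u$, with finite multiplicities $m_1,\dots,m_u$. Put $m=m_1+\dots+m_u$, and adopt the conventions $\la_{u+1}=0$, $\la_0=\infty$. For orbits $y,z$ over the same $\om$, and $u\geq 1$, let
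\[
\chi(y,z)=\limsup_{n\to\infty}\frac1n\log|y_{-n}-z_{-n}|,\qquad
d(y,z)=\sup_{n\ge0}e^{n\la_u/2}|y_{-n}-z_{-n}| .
\]
Both are $+\infty$ for orbits over different points of $\Om$. The unstable sets are
\[
W^i(x)=\{y\in X:\chi(x,y)<-\la_{i+1}\}\quad(1\le i\le u),\qquad W^0(x)=\{x\}.
\]
We shall see that for a.e.\ $x$ one may equally write $\chi(x,y)\le-\la_i$ here, that $d$ is a metric on $W^u(x)$, and that near $x$ this metric is bi-Lipschitz equivalent to $|y_0-z_0|$. Its closed balls are written $B_d(x,r)$.

A measurable partition $\eta$ of $X$ is \emph{subordinate to $W^i$} if for a.e.\ $x$ there is $r>0$ with
\[
W^i(x)\cap B_d(x,r)\subset\eta(x)\subset W^i(x).
\]
Its conditional measures are denoted by $\mu^\eta_x$. Let $\cH^m$ be the $m$-dimensional Hausdorff measure of $\cB$.

\begin{definition}\label{D:SRB}
An ergodic measure $\mu$ is a \emph{random SRB measure} if $u\ge1$ and $\pi_*\mu^\eta_x\ll\cH^m$ for a.e.\ $x$, where $\eta$ is subordinate to $W^u$. A general $\mu$ is a random SRB measure if almost all its ergodic components are.
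\end{definition}

Such partitions exist, and the choice does not matter (Section \ref{S4}). For non-ergodic $\mu$ the property can also be tested directly on any subordinate partition (Lemma \ref{L:hopf}). Under (H1)--(H3), $\pi$ identifies $W^u(x)$ with the unstable manifold of \cite{LZ}, on which $\cH^m$ and the induced volume have the same null sets. So Definition \ref{D:SRB} then agrees with the one in \cite{LZ}.

\begin{maintheorem}\label{ThA}
Assume (A1) and (A2), and let $\Sigma(x)$ be the sum of the positive Lyapunov exponents at $x$, counted with multiplicity. Then $h(\mu|\bP)\le\int\Sigma\,d\mu$. If $\mu$ is a random SRB measure, then
\begin{equation}\label{pesin}
h(\mu|\bP)=\int\Sigma\,d\mu .
\end{equation}
Conversely, if $\Sigma>0$ a.e., $h(\mu|\bP)<\infty$ and \eqref{pesin} holds, then $\mu$ is a random SRB measure. The entropy is automatically finite if $\mu$ is ergodic, and also under (H2) and (H5).
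\end{maintheorem}

\begin{maintheorem}\label{ThB}
Assume (A1) and (A2), and let $\mu$ be ergodic. For $1\le i\le u$ there is a number $\delta_i$ such that, for every $\eta$ subordinate to $W^i$,
\[
\lim_{r\to0}\frac{\log\mu^\eta_x(B_d(x,r))}{\log r}=\delta_i\qquad\text{for a.e.\ }x .
\]
With $\delta_0=0$ and $\gamma_i=\delta_i-\delta_{i-1}$, one has $0\le\gamma_i\le m_i$ and
\[
h(\mu|\bP)=\sum_{i=1}^u\gamma_i\la_i .
\]
In particular, if $u\ge1$, then $\mu$ is a random SRB measure if and only if $\delta_u=m$.
\end{maintheorem}

\begin{remark}
The strict inequality in (A2) cannot be relaxed to $\kappa\le0$. Let $\cB_0$ be $\ell^2(\Z)$ with weights $(1+|k|)^{-2}$. The shift $U$ satisfies $|U^n|\le1+|n|$ for $n\in\Z$, and preserves the compact set $\{0,1\}^\Z\subset\cB_0$. On $\R\oplus\cB_0$ take $f(s,v)=(2s,Uv)$, and let $\mu$ be the product of the point mass at $0$ and the $(\frac12,\frac12)$ Bernoulli measure. Then (H1) and (H2) hold, $\kappa=0$, and both sides of \eqref{pesin} equal $\log2$. But each unstable line $\R\times\{v\}$ meets the support in at most one point.
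\end{remark}

\noindent\textbf{Guide to notation.}
\begin{itemize}
\item $K(x)=K(\om,x_0)$, $A_x=Df_\om(x_0)$ and $A^n_x=Df^n_\om(x_0)$.
\item $Y_\om$ is the part of $Y\subset X$ over $\om$, and $\eta_\Om$ is the partition into the fibers $X_\om$.
\item $E_i$, $\Pi_i$, $P^i$, $Q^i$, $J$, $\Gamma$, $|\cdot|_x$ and $\ell$ are introduced in Section \ref{S3}.
\item $V(x)$, $\nu_x$, $S$, $\eta_i$ and $h_i$ are introduced in Section \ref{S4}.
\end{itemize}

\section{Preliminaries}\label{S2}
\emph{From here to the end of Section \ref{S5}, $\mu$ is ergodic and satisfies (A1) and (A2).}

\subsection{Conditional entropy}
We use Rokhlin's theory of measurable partitions \cite{Ro}. Write $\eta\le\xi$ if $\xi$ refines $\eta$. Conditional measures are taken to be constant on atoms. If $\beta_n\uparrow\eta$ and $H(\zeta|\xi)<\infty$, then
\begin{equation}\label{mart}
H(\zeta|\xi\vee\beta_n)\downarrow H(\zeta|\xi\vee\eta).
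\end{equation}

A partition $\xi$ is \emph{decreasing} if $\xi\le T^{-1}\xi$. In that case put $h(\xi)=H(T^{-1}\xi|\xi)$. This is the integral of $I_\xi(x)=-\log\mu^\xi_x((T^{-1}\xi)(x))$, and a.e.
\begin{equation}\label{chain}
-\log\mu^\xi_x\big((T^{-n}\xi)(x)\big)=\sum_{j=0}^{n-1}I_\xi(T^jx).
\end{equation}

For a countable partition $\cP$ with $H(\cP)<\infty$ let $\cP^-=\eta_\Om\vee\bigvee_{n\ge0}T^n\cP$. Then
\[
h(\cP^-)=\lim_{n\to\infty}\frac1nH\Big(\bigvee_{j=1}^nT^{-j}\cP\,\Big|\,\eta_\Om\Big).
\]
This increases when $\cP$ is refined, and its supremum over finite $\cP$ is $h(\mu|\bP)$. Moreover
\begin{equation}\label{hxi}
h(\xi)\le h(\mu|\bP)\quad\text{for every decreasing }\xi\ge\eta_\Om .
\end{equation}
Indeed, a finite $\cP\le\xi$ has $\cP^-\le\xi$, so $H(T^{-1}\cP|\xi)\le h(\cP^-)$, and we can let $\cP\uparrow\xi$.

\subsection{Measurability and temperedness}
For each $v$, the map $x\mapsto A_xv$ is a limit of difference quotients. Thus $A$ is strongly measurable. A positive function $C$ is \emph{tempered} if $\frac1n\log C(T^nx)\to0$ a.e.\ as $n\to\pm\infty$. We need two standard facts.

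\begin{lemma}[{\cite{Wa}; see also \cite[Lemma 3.1]{LZ}}]\label{L:temp}
Let $\psi:X\to\R$ be measurable. If the positive or the negative part of $\psi\circ T-\psi$ is integrable, then $\psi\circ T-\psi$ is integrable with integral zero, and $e^\psi$ is tempered.
\end{lemma}

\begin{lemma}[{\cite[Chapter III]{CV}}]\label{L:meas}
Let $Z$ be Polish and let $R\subset X\times Z$ be a Borel set with compact sections $R_x$. Then $x\mapsto R_x$ is $\mu$-measurable as a map into the space of compact subsets of $Z$ with the Hausdorff topology.
\end{lemma}

\subsection{Sets of finite dimension}
The next proposition takes the place of (H5).

\begin{proposition}\label{P:dim}
There are a measurable set $Y\subset X$ with $\mu(Y)>0$ and constants $C,D$ such that, for all $\om$ and $0<r\le1$, the set $\pi(Y_\om)$ is covered by at most $Cr^{-D}$ sets of diameter at most $r$.
\end{proposition}

\begin{proof}
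Fix $0<\kappa_0<-\kappa$ and a dense sequence $(v_j)$ in $\cB$. Put $K_N=\prod_{j=0}^{N-1}K\circ T^j$. By (A1) and induction, $f^N_\om$ is $K_N(x)$-Lipschitz on $B(x_0,1/K_N(x))$, and its derivative there has $\alpha$-H\"older constant at most $NK_N(x)^2$. For integers $N,M$ let $G$ be the measurable set of those $x$ for which these bounds hold and
\[
K_N(x)\le M,\qquad A^N_xB(0,1)\subset\bigcup_{j\le M}B\big(v_j,\tfrac14e^{-\kappa_0N}\big).
\]
Let $a=e^{-\kappa_0N}$ on $G$ and $a=K_N$ elsewhere. By (A2), $\mu(X\setminus G)$ is as small as we like if first $N$ and then $M$ is large. Since
\[
\frac1N\int\log a\,d\mu\le-\kappa_0\mu(G)+\sup\Big\{\int_F\log K\,d\mu:\ \mu(F)\le\mu(X\setminus G)\Big\},
\]
we can fix $N,M$ with $\int\log a\,d\mu<0$. Next fix $r_1\in(0,1/M]$ such that, for all $x\in G$, the map $f^N_\om-A^N_x$ is $\frac12e^{-\kappa_0N}$-Lipschitz on $B(x_0,r_1)$.

Write $U=T^N$, $a_k=\prod_{j<k}a\circ U^j$ and $\rho=\min\{r_1,1/K_N\}$. By Birkhoff's theorem, $\lim\frac1k\log a_k<0$ on a set of positive measure, and $\frac1k\log\rho\circ U^k\to0$ a.e. As $\cB$ is separable, there are a set $Z$ of positive measure and constants $r_2\in(0,1]$, $b>0$, $C_1$ such that $\diam\pi Z\le r_2$ and
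\[
r_2a_k(x)\le\rho(U^kx),\qquad a_k(x)\le C_1e^{-bk}\qquad(x\in Z,\ k\ge0).
\]

We claim that $Z_\om$ can be divided into at most $M^k$ sets $F$ satisfying
\begin{equation}\label{pieces}
\diam\pi(U^kF)\le r_2a_k(x)\quad\text{for every }x\in F.
\end{equation}
This is true for $k=0$. Let $F$ satisfy \eqref{pieces} and put $s=\diam\pi(U^kF)$. Then $s\le\rho(U^kx)$ for all $x\in F$, so $\diam\pi(U^{k+1}F)\le K_N(U^kx)s$. This is the required bound at those $x$ with $U^kx\notin G$. If $U^kF$ contains a point $z\in G$, then $\pi(U^kF)\subset B(z_0,s)$ splits into $M$ parts whose images under $A^N_z$ have diameter at most $\frac12e^{-\kappa_0N}s$. By the choice of $r_1$, the corresponding parts $F'$ of $F$ satisfy $\diam\pi(U^{k+1}F')\le e^{-\kappa_0N}s$. The claim follows.

Almost every $x\in Z$ returns to $Z$ under $U^{-1}$ with positive frequency. Hence
\[
Y=\bigcap_{n\ge n_0}\ \bigcup_{k=n}^{2n}U^kZ
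\]
has positive measure for large $n_0$. For $n\ge n_0$, the claim covers $\pi(Y_\om)$ by $(n+1)M^{2n}$ sets of diameter at most $C_1e^{-bn}$.
\end{proof}

Ma\~n\'e's construction of partitions \cite{M1} now applies; compare \cite[Proposition 4.2]{LiS1}.

\begin{lemma}\label{L:mane}
Let $\rho$ be measurable, with $0<\rho\le1/K$ and $\rho\circ T\ge e^{-1}\rho$. There is a countable partition $\cP$ with $H(\cP)<\infty$ such that, for $x,y$ in a set of full measure,
\[
y\in\cP^-(x)\ \Longrightarrow\ |y_{-n}-x_{-n}|\le\rho(T^{-n}x)\quad\text{for all }n\ge0 .
\]
\end{lemma}

\begin{proof}
Shrink $Y$ so that $\rho\ge e^{-q_0}$ on $Y$ for some $q_0\in\N$. Given an integer $q\ge1$, put $s=e^{-q}/10$. Let $\mu_\om$ be the conditional measure on $X_\om$. Call a point $v_j$ of the dense sequence \emph{active} at $\om$ if $\mu_\om(Y\cap\pi^{-1}B(v_j,s))>0$. Run through the active points in order, and retain each one that is more than $4s$ away from those already retained. This procedure is measurable in $\om$, and by Proposition \ref{P:dim} it retains at most $Cs^{-D}$ points.

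For a.e.\ $x\in Y$, some retained point is within $5s$ of $x_0$. Label $x$ by the rank, among the retained points, of the first such point. This gives a partition $\cR_q$ of $Y$ with $\log\#\cR_q\le C'q$. Two points with the same $\om$ and the same label satisfy $|x_0-y_0|\le e^{-q}$.

Let $\tau$ be the return time to $Y$, and for $x\in Y$ set
\[
q(x)=q_0+\Big\lceil\sum_{j<\tau(x)}\big(1+\log K(T^jx)\big)\Big\rceil .
\]
By Kac's formula $\int_Yq\,d\mu<\infty$, so the level sets of $q$ form a partition of finite entropy. Let $\cP$ consist of $X\setminus Y$ and the sets $\{q=k\}\cap R$ with $R\in\cR_k$. The labels add at most $C'\int_Yq\,d\mu$ to the entropy.

If $x\in Y$ and $y\in\cP(x)$ lie over the same $\om$, induction on $j$ using (A1) gives, for $0\le j<\tau(x)$,
\[
|y_j-x_j|\le e^{-q(x)}\prod_{l<j}K(T^lx)\le e^{-q_0-j}\le\rho(T^jx)\le1/K(T^jx).
\]
Apply this at the last visit of the orbit to $Y$ at or before time $-n$.
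\end{proof}

\section{Multiplicative ergodic theorem}\label{S3}

\subsection{Oseledets splitting}
We use the semi-invertible multiplicative ergodic theorem. It applies to any strongly measurable cocycle on a separable Banach space, over an invertible ergodic base, with $\log^+|A|\in L^1$. When $\kappa<0$ it gives the following.

\begin{theorem}[{Gonz\'alez-Tokman and Quas \cite[Section 2.2]{GQ}}]\label{MET}
There are $u\ge0$, numbers $\la_1>\dots>\la_u>0$, and for a.e.\ $x$ a splitting into closed subspaces
\[
\cB=E_1(x)\oplus\dots\oplus E_u(x)\oplus E_{u+1}(x)
\]
with the following properties.
\begin{enumerate}
\item[(a)] For $i\le u$, $\dim E_i(x)=m_i<\infty$ and $A_xE_i(x)=E_i(Tx)$. Every nonzero $v\in E_i(x)$ has $\lim_{n\to\infty}\frac1n\log|A^n_xv|=\la_i$.
\item[(b)] $A_xE_{u+1}(x)\subset E_{u+1}(Tx)$, and $\limsup_{n\to\infty}\frac1n\log|A^n_xv|\le0$ for $v\in E_{u+1}(x)$.
\item[(c)] The associated projections $\Pi_i(x)$ are strongly measurable, and the nonzero ones have tempered norms.
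\end{enumerate}
\end{theorem}

If the top exponent is not positive, then $u=0$ and the splitting is trivial. We never separate the zero exponent from the negative ones. Put $P^i=\Pi_1+\dots+\Pi_i$, $Q^i=I-P^i$, $E^u=E_1\oplus\dots\oplus E_u$ and $\Sigma=\sum_{i\le u}m_i\la_i$. If $u\ge1$, the restriction of $\cH^m$ to $E^u(x)$ is a Haar measure. Let $J(x)>0$ be the factor by which $A_x:E^u(x)\to E^u(Tx)$ multiplies it.

\begin{lemma}\label{L:jac}
Let $u\geq1$. Then $\log J\in L^1(\mu)$ and $\int\log J\,d\mu=\Sigma$. The limit in Theorem \ref{MET}(a) also holds as $n\to-\infty$, with inverses taken on $E^u$.
\end{lemma}

\begin{proof}
The vectors $P^u(x)v_j$ are dense in $E^u(x)$. Approximating an Auerbach basis by them, we select measurably isomorphisms $\R^m\to E^u(x)$ which are uniformly bounded together with their inverses. Then $A|_{E^u}$ becomes a cocycle $M$ of invertible matrices with $\log^+|M|\in L^1$.

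The one-sided Oseledets theorem gives $\frac1n\log|\det M^n_x|\to\Sigma$. By Birkhoff's theorem, $\log|\det M|$ is therefore integrable with integral $\Sigma$. It differs from $\log J$ by the coboundary of a bounded function. Finally $|M^{-1}|\le|M|^{m-1}/|\det M|$, so $\log^+|M^{-1}|\in L^1$, and the two-sided Oseledets theorem applies on each $E_i$.
\end{proof}

\subsection{Lyapunov norms}
Call $\ep$ \emph{admissible} if $1/\ep\in\N$ and
\[
100\,\ep<\alpha\min\{1,\la_1-\la_2,\dots,\la_u-\la_{u+1}\}.
\]
Write $R_x(v)=f_\om(x_0+v)-x_1-A_xv$.

\begin{lemma}\label{L:chart}
There is an invariant Borel set $\Gamma$ of full measure with the following property. For each admissible $\ep$ there are a Borel family of norms $|\cdot|_x$, $x\in\Gamma$, and a Borel function $\ell\ge K$ with $\ell\circ T^{\pm1}\le e^\ep\ell$, such that:
\begin{enumerate}
\item[(a)] $|v|\le|v|_x\le\ell(x)|v|$ and $|v|_x=\max_i|\Pi_i(x)v|_x$;
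\item[(b)] for $v\in E_i(x)$ one has $|A_xv|_{Tx}\le e^{\la_i+\ep}|v|_x$, and if $i\le u$ also $|A_xv|_{Tx}\ge e^{\la_i-\ep}|v|_x$;
\item[(c)] for $0<s\le1$, the map $R_x$ is $\ep s^\alpha$-Lipschitz from $|\cdot|_x$ to $|\cdot|_{Tx}$ on the ball $\{|v|_x\le s/\ell(x)\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $v\in E_i(x)$ define
\[
|v|_x=(u+1)\sup_ne^{-n\la_i-|n|\ep}|A^n_xv|,
\]
where $n\in\Z$ if $i\le u$, and $n\ge0$ if $i=u+1$. Extend to $\cB$ by the maximum in (a). Then $|v|\le|v|_x$, and (b) follows by shifting $n$.

For $E_i\neq\{0\}$ let $C_i(x)$ be the supremum of $|v|_x$ over unit vectors of $E_i(x)$. It is finite by Theorem \ref{MET}, Lemma \ref{L:jac} and the uniform boundedness principle. On $E_i(x)$ we have $|v|_x\le\max\{(u+1)|v|,|A_xv|_{Tx}\}$, so $C_i\le K\cdot C_i\circ T$. By Lemma \ref{L:temp}, $C_i$ is tempered. Hence $C=\max_iC_i|\Pi_i|$ is tempered, and $|v|_x\le C(x)|v|$. Put
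\[
\ell'=C+(K\cdot C\circ T/\ep)^{1/\alpha},\qquad \ell(x)=\sup_{n\in\Z}e^{-\ep|n|}\ell'(T^nx).
\]
For $|v|_x\le s/\ell(x)$, assumption (A1) gives
\[
|DR_x(v)w|_{Tx}\le C(Tx)K(x)|v|^\alpha|w|\le\ep s^\alpha|w|_x,
\]
which proves (c). There are countably many admissible $\ep$, so one set $\Gamma$ serves for all.
\end{proof}

When $x\in\Gamma$ and $\ep$ are fixed we write $|\cdot|_n=|\cdot|_{T^nx}$. An orbit $y$ over the same $\om$ is \emph{in the chart of $x$ at time $n$} if $|y_n-x_n|_n\le1/\ell(T^nx)$. A vector $w$ is \emph{$i$-fast} at time $n$ if $|w|_n=|P^i(T^nx)w|_n$. Only the zero vector is $0$-fast.

\begin{lemma}\label{L:cone}
Let $0\le i\le u$, let $y,z$ be in the charts of $x$ at all times in $[p,q]$, and put $w_n=y_n-z_n$. Let $p\le n\le q$.
\begin{enumerate}
\item[(a)] If $w_n$ is $i$-fast and $n<q$, then $|w_n|_n\le e^{-(q-n)(\la_i-2\ep)}|w_q|_q$.
\item[(b)] If $w_n$ is not $i$-fast, then $|w_n|_n\le e^{(n-p)(\la_{i+1}+2\ep)}|w_p|_p$.
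\end{enumerate}
\end{lemma}

\begin{proof}
For $p\le j<q$, Lemma \ref{L:chart} gives
\[
|Q^iw_{j+1}|_{j+1}\le(e^{\la_{i+1}+\ep}+\ep)|w_j|_j\le e^{\la_{i+1}+2\ep}|w_j|_j .
\]
This settles the case $i=0$. If $i\ge1$ and $w_j$ is $i$-fast, then also
\[
|P^iw_{j+1}|_{j+1}\ge(e^{\la_i-\ep}-\ep)|w_j|_j\ge e^{\la_i-2\ep}|w_j|_j ,
\]
so $w_{j+1}$ is $i$-fast. This gives (a). In case (b), none of $w_p,\dots,w_n$ is $i$-fast, and we iterate the first inequality.
\end{proof}

\section{Nonuniform hyperbolic theory}\label{S4}
In this section $u\ge1$.

\subsection{Unstable manifolds}

\begin{lemma}\label{L:char}
Let $x\in\Gamma$, $y,z\in W^u(x)$ and $1\le i\le u$. If $z\in W^i(y)$, then $\chi(y,z)\le-\la_i$. If $y,z$ are in the charts of $x$ at all times $n\le q$, then $z\in W^i(y)$ if and only if $y_n-z_n$ is $i$-fast for all $n\le q$.
\end{lemma}

\begin{proof}
Suppose that $y,z$ are in the charts at all times $n\le q$ and that $\chi(y,z)<-\la_{i+1}-3\ep$. As $p\to-\infty$, the right side of Lemma \ref{L:cone}(b) tends to zero. So $y_n-z_n$ is $i$-fast for all $n\le q$. By Lemma \ref{L:cone}(a), the latter property implies $\chi(y,z)\le-\la_i+2\ep$.

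If $z\in W^i(y)$, these hypotheses hold for every sufficiently small admissible $\ep$ and a suitable $q$, because $\chi(x,y)$ and $\chi(x,z)$ are negative. Hence $\chi(y,z)\le-\la_i$. With this known, the first paragraph proves the second assertion for every admissible $\ep$.
\end{proof}

Thus $W^u(x)=\{y:d(x,y)<\infty\}$ for $x\in\Gamma$. Neighborhoods in $W^u(x)$ always refer to $d$. Note that
\begin{equation}\label{contr}
d(T^{-n}y,T^{-n}z)\le e^{-n\la_u/2}d(y,z)\qquad(n\ge0).
\end{equation}
We call $F\subset W^u(x)$ \emph{bounded} if $T^{-n}F$ has finite $d$-diameter for some $n\ge0$. For admissible $\ep$, the \emph{local unstable manifold} of $x\in\Gamma$ is
\[
V(x)=\{y\in W^u(x):\ y\text{ is in the charts of $x$ at all times }n\le0\}.
\]

\begin{proposition}\label{P:unst}
Let $x\in\Gamma$.
\begin{enumerate}
\item[(a)] The map $y\mapsto P^u(x)(y_0-x_0)$ is a bijection from $V(x)$ onto the ball $\{v\in E^u(x):|v|_x\le1/\ell(x)\}$. For $y,z\in V(x)$,
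\[
|y_0-z_0|\le d(y,z)\le|P^u(x)(y_0-z_0)|_x\le\ell(x)|y_0-z_0| .
\]
In particular, $V(x)$ is compact.
\item[(b)] $B_d(x,\ell(x)^{-2})\subset V(x)$. If $F\subset W^u(x)$ is bounded, then $T^{-n}F\subset V(T^{-n}x)$ for all large $n$.
\item[(c)] $W^u(x)$ is the increasing union of the sets $T^nV(T^{-n}x)$, and it is separable.
\end{enumerate}
\end{proposition}

\begin{proof}
The inequalities in (a), and hence injectivity, follow from Lemmas \ref{L:char} and \ref{L:cone}(a). For surjectivity we use Perron's method. Let $v$ belong to the ball, and put $a=\la_u-2\ep$. On the complete space of sequences $(w_n)_{n\le0}$ with $\sup_ne^{|n|a}|w_n|_n\le1/\ell(x)$, define $w\mapsto\hat w$ by $P^u\hat w_0=v$ and
\begin{align*}
Q^u\hat w_n&=Q^u\big(A_{T^{n-1}x}w_{n-1}+R_{T^{n-1}x}(w_{n-1})\big)&&(n\le0),\\
P^u\hat w_n&=(A_{T^nx}|_{E^u})^{-1}P^u\big(w_{n+1}-R_{T^nx}(w_n)\big)&&(n<0).
\end{align*}
These two expressions vanish at $w=0$. In the weighted norm their Lipschitz constants are at most $e^{2\ep-a}<1$ and $e^{-\la_u+\ep}(e^a+\ep)<1$. So the map is a contraction of the space into itself. Its fixed point gives an orbit $y_n=x_n+w_n$ in $V(x)$ lying over $v$.

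If $d(x,y)\le\ell(x)^{-2}$, then $\ell(T^{-n}x)|y_{-n}-x_{-n}|_{-n}\le e^{2\ep n-n\la_u/2}\le1$. This and \eqref{contr} give (b) and the first part of (c). Finally, $y\mapsto(T^{-n}y,y_{-n+1},\dots,y_0)$ embeds $T^nV(T^{-n}x)$ in the separable space $V(T^{-n}x)\times\cB^n$.
\end{proof}

The relation $y\in V(x)$ is Borel, so $x\mapsto V(x)$ is measurable by Lemma \ref{L:meas}.

\subsection{Distortion properties}
We construct volumes on unstable manifolds which $T$ merely rescales. Put $J_n(x)=\prod_{k=1}^nJ(T^{-k}x)$.

\begin{proposition}\label{P:vol}
For $x\in\Gamma$ there is a measure $\nu_x$ on $W^u(x)$ such that
\begin{equation}\label{nu}
\nu_x(F)=\lim_{n\to\infty}J_n(x)\,\cH^m(\pi T^{-n}F)<\infty
\end{equation}
for all bounded Borel sets $F$. These measures have the following properties.
\begin{enumerate}
\item[(a)] For $F\subset V(x)$, $\nu_x(F)$ and $\cH^m(\pi F)$ are comparable, with constants depending on $x$. In particular, every neighborhood of $x$ has positive measure.
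\item[(b)] $\nu_{Tx}(TF)=J(x)\nu_x(F)$.
\item[(c)] If $y\in\Gamma\cap W^u(x)$, then $\nu_y$ is a positive multiple of $\nu_x$.
\item[(d)] If $R\subset X\times X$ is Borel, then $x\mapsto\nu_x(R_x\cap W^u(x))$ is measurable.
\end{enumerate}
\end{proposition}

\begin{proof}
Constants $C$ may depend on $x$. Take $y\ne z$ in $V(x)$ and put $w_n=y_n-z_n$. With $s_k=e^{-k(\la_u-3\ep)}$, both $y_{-k}$ and $z_{-k}$ are within $s_k/\ell(T^{-k}x)$ of $x_{-k}$ in the norm $|\cdot|_{-k}$. Writing $A=A_{T^{-k}x}$, Lemma \ref{L:chart}(c) gives
\begin{equation}\label{err}
|w_{-k+1}-Aw_{-k}|_{-k+1}\le s_k^\alpha|w_{-k}|_{-k}.
\end{equation}
All $w_{-k}$ are $u$-fast. Therefore the slopes $t_k=|Q^uw_{-k}|_{-k}/|w_{-k}|_{-k}\le1$ satisfy
\[
t_{k-1}\le e^{-(\la_u-3\ep)}t_k+s_k^\alpha ,
\]
and iteration yields $t_k\le\sum_{j>k}s_j^\alpha\le Cs_k^\alpha$. Combine this with \eqref{err} and return to the original norm, at the cost of a factor $\ell(x)e^{\ep k}$. With $b=\alpha(\la_u-3\ep)-\ep>0$ we get
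\[
|w_{-k}-P^uw_{-k}|\le Ce^{-bk}|w_{-k}|,\qquad
|w_{-k+1}-AP^uw_{-k}|\le Ce^{-bk}|w_{-k+1}| .
\]
Thus, for large $k$, the maps $y_{-k}\mapsto P^uy_{-k}$ and $y_{-k+1}\mapsto AP^uy_{-k}$ change distances by factors $1+O(e^{-bk})$. Hence, uniformly in Borel sets $F\subset V(x)$,
\[
\cH^m(\pi T^{-k+1}F)=\big(1+O(e^{-bk})\big)\,J(T^{-k}x)\,\cH^m(\pi T^{-k}F).
\]
For each of the remaining $k$, the map $y_{-k}\mapsto y_{-k+1}$ is bi-Lipschitz. So \eqref{nu} converges uniformly in $F\subset V(x)$, and defines there a measure satisfying (a). Proposition \ref{P:unst} and the identity $J_{n+1}(Tx)=J(x)J_n(x)$ extend it to $W^u(x)$ and give (b).

For (c), apply \eqref{nu} at $x$ and at $y$ to $F=V(x)\cup V(y)$. It shows that $J_n(y)/J_n(x)$ has a finite positive limit.

For (d), let $F$ be closed in the product topology. The compact set $\pi T^{-n}(F\cap V(x))$ depends measurably on $x$, and $\cH^m$ is a Borel function on compact sets. By the monotone class theorem and \eqref{nu}, $x\mapsto\nu_x|_{V(x)}$ is a measurable family of finite measures. Now use (b) and Proposition \ref{P:unst}(c).
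\end{proof}

By the pointwise dimensions of a measure $\nu$ at $x$ we mean the lower and upper limits of $\log\nu(B_d(x,r))/\log r$ as $r\to0$.

\begin{lemma}\label{L:sub}
Let $\eta$ be subordinate to $W^i$.
\begin{enumerate}
\item[(a)] Up to null sets, the pointwise dimensions of $\mu^\eta_x$ at $x$ do not depend on $\eta$.
\item[(b)] Let $G$ be measurable. For a.e.\ $x\in G$, the measures $\mu^\eta_x$ and $\mu^\eta_x|_G$ have the same pointwise dimensions at $x$.
\item[(c)] If $i=u$, the properties ``$\mu^\eta_x\ll\nu_x$ a.e.'' and ``$\pi_*\mu^\eta_x\ll\cH^m$ a.e.'' are equivalent, and do not depend on $\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\eta'$ is also subordinate to $W^i$, so is $\eta\vee\eta'$. By separability, only countably many of its atoms have interior in a given leaf. So, for a.e.\ $x$, the measure $\mu^\eta_x$ is carried by countably many such atoms, and $\mu^{\eta\vee\eta'}_x$ is its normalized restriction to a neighborhood of $x$. The same holds for $\eta'$. This proves (a) and, with Proposition \ref{P:vol}(c), the independence in (c).

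Again by separability, $\Gamma\cap W^u(x)$ is covered by the interiors of countably many sets $V(y)$ with $y\in\Gamma\cap W^u(x)$. Each is bi-Lipschitz equivalent to a subset of $\R^m$, so the Besicovitch density theorem gives (b). On each of them $\pi$ is injective and takes $\nu_x$ to a measure equivalent to $\cH^m$ on the image. This gives the equivalence in (c).
\end{proof}

\subsection{Unstable stacks and subordinate partitions}\label{S:stack}
We adapt the construction of \cite{LS}. It is carried out once, for one admissible $\ep$. The resulting objects $r_0$, $S$, $\eta_i$ remain fixed when $\ep$ varies later.

Choose $\ell_0$ with $\mu\{\ell\le\ell_0\}>0$, and put $r_0=\ell_0^{-3}/4$. By separability and Lusin's theorem there are $v\in\cB$ and a compact set
\[
\Lambda\subset\Gamma\cap\{\ell\le\ell_0\}\cap\pi^{-1}B(v,r_0/2)
\]
of positive measure on which $z\mapsto V(z)$ is continuous. By Fubini's theorem we can choose $r\in(r_0/2,r_0)$ so that
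\[
\psi(x)=\min\big\{r_0,\ \big||x_0-v|-r\big|\big\}
\]
has integrable logarithm. Define the \emph{plaques} and the \emph{stack} by
\[
D(z)=V(z)\cap\pi^{-1}B(v,r)\quad(z\in\Lambda),\qquad S=\bigcup_{z\in\Lambda}D(z).
\]
The plaque $D(z)$ contains $z$ and has $d$-diameter at most $2\ell_0r_0=\ell_0^{-2}/2$. By Proposition \ref{P:unst}(b), two plaques that meet are equal, and
\begin{equation}\label{plaque}
x\in D(z),\quad d(x,y)\le r_0,\quad |y_0-v|\le r\quad\Longrightarrow\quad y\in D(z).
\end{equation}

For $1\le i\le u$ let $\cD_i$ be the partition formed by $X\setminus S$ and the sets $D(z)\cap W^i(y)$, $y\in D(z)$. The set $S$ and the relation of lying in a common plaque are compact. By Lemmas \ref{L:char} and \ref{L:cone}, two points $y,y'$ of a plaque lie in the same $W^i$ exactly when $|y_{-n}-y'_{-n}|\le2e^{-n(\la_i-2\ep)}$ for all $n\ge0$. So $\cD_i|_S$ comes from a closed equivalence relation on a compact metric space, and $\cD_i$ is a measurable partition. Put
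\[
\eta_i=\bigvee_{n\ge0}T^n\cD_i,\qquad h_i=h(\eta_i).
\]
These partitions are decreasing, and the relation $y\in\eta_i(x)$ is Borel. Let $\eta_0$ be the partition into points and $h_0=0$. We use this last convention also when $u=0$.

\begin{proposition}\label{P:eta}
Let $1\le i\le u$.
\begin{enumerate}
\item[(a)] $\eta_i$ is subordinate to $W^i$. For a.e.\ $x$, the atom $\eta_i(x)$ is bounded and equals $\eta_u(x)\cap W^i(x)$.
\item[(b)] $H(T^{-1}\eta_i|\eta_k)=h_k$ for $0\le k\le i$. In particular $h_0\le h_1\le\dots\le h_u$.
\item[(c)] For every admissible $\ep$ there is a measurable $N:X\to\N$ such that, for a.e.\ $x$, all of $\eta_i(x)$ is in the charts of $x$ at all times $n\le-N(x)$.
\item[(d)] $\limsup_{n\to\infty}\frac1n\log\diam_d(T^{-n}\eta_i)(x)\le-\la_i$ for a.e.\ $x$.
\end{enumerate}
\end{proposition}

\begin{proof}
For a.e.\ $x$ there is a least $n(x)\ge0$ with $T^{-n(x)}x\in\Lambda$. Then $T^{-n(x)}(\eta_u(x))$ lies in a plaque, so $\eta_u(x)$ is a bounded subset of $W^u(x)$. Since $TW^i(y)=W^i(Ty)$, it also follows that $\eta_i(x)=\eta_u(x)\cap W^i(x)$. By \eqref{plaque}, $d(x,y)<\psi(x)$ implies $y\in\cD_u(x)$. By \eqref{contr}, $\eta_u(x)$ therefore contains the open ball about $x$ of radius $\inf_{n\geq 0}e^{n\la_u/2}\psi(T^{-n}x)$. This radius is positive a.e., which proves (a).

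By (a), $\eta_k\ge\eta_i$ and $T^{-1}\eta_i\vee\eta_k=T^{-1}\eta_k$. This gives (b).

For $j\ge n(x)$, the set $T^{-j}(\eta_i(x))$ has $d$-diameter at most $e^{-(j-n(x))\la_u/2}$. Let $N(x)$ be the first such $j$ for which this bound is at most $\ell(x)^{-2}e^{-2\ep j}$. Then (c) follows from Proposition \ref{P:unst}(b).

For (d), choose $N_0$ with $\mu\{N\le N_0\}>0$. If $N(T^nx)\le N_0\le n$, then Lemmas \ref{L:char} and \ref{L:cone}(a) give
\[
\diam_d(T^{-n}\eta_i)(x)\le2e^{-(n-N_0)(\la_i-2\ep)} .
\]
For a.e.\ $x$ these times $n$ have positive density, so the ratio of consecutive ones tends to $1$. The diameter is nonincreasing in $n$. Hence the upper limit is at most $-\la_i+2\ep$, and we let $\ep\to0$.
\end{proof}

\section{Proofs of the main theorems}\label{S5}

\subsection{Unstable entropy and the SRB property}
The following argument goes back to \cite{LS,L,LY1}.

\begin{proposition}\label{P:jensen}
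Let $u\ge1$. Then $h_u\le\Sigma$, with equality if and only if $\mu$ is a random SRB measure.
\end{proposition}

\begin{proof}
Write $\eta=\eta_u$ and $c(x)=\nu_x(\eta(x))$. By Propositions \ref{P:vol} and \ref{P:eta}, $c$ is measurable, positive and finite a.e., and the probability measure $p_x=\nu_x|_{\eta(x)}/c(x)$ depends only on the atom $\eta(x)$. By Proposition \ref{P:vol}(b),
\begin{equation}\label{px}
-\log p_x\big((T^{-n}\eta)(x)\big)=\sum_{j<n}g(T^jx),\qquad g=\log J+\log c-\log c\circ T .
\end{equation}
The case $n=1$ shows that $g\ge0$. By Lemmas \ref{L:temp} and \ref{L:jac}, $g$ is integrable and $\int g\,d\mu=\Sigma$.

For a.e.\ $x$, the measure $\mu^\eta_x$ is carried by the countably many atoms $F$ of $T^{-n}\eta$ with $p_x(F)>0$. By Jensen's inequality,
\[
-\sum_F\mu^\eta_x(F)\log\mu^\eta_x(F)\le-\sum_F\mu^\eta_x(F)\log p_x(F).
\]
When the right side is finite, equality forces $\mu^\eta_x(F)=p_x(F)$ for all these $F$. Integration gives $nh_u\le n\Sigma$.

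Suppose that $h_u=\Sigma$. Then, for a.e.\ $x$ and every $n$, the measures $\mu^\eta_x$ and $p_x$ are carried by the same atoms of $T^{-n}\eta$ and give them the same masses. For a bounded $d$-Lipschitz function $\varphi$, the two integrals of $\varphi$ thus differ by at most $\sum_F\mu^\eta_x(F)\operatorname{osc}_F\varphi$. This tends to zero by Proposition \ref{P:eta}(d). So $\mu^\eta_x=p_x$, and $\mu$ is SRB by Lemma \ref{L:sub}(c).

Suppose conversely that $\mu^\eta_x\ll p_x$ a.e. By martingale convergence on each atom of $\eta$, the ratio
\[
\mu^\eta_x\big((T^{-n}\eta)(x)\big)\big/p_x\big((T^{-n}\eta)(x)\big)
\]
has a finite limit for a.e.\ $x$. By \eqref{chain} and \eqref{px}, its exponential growth rate is $\Sigma-h_u$. Hence $\Sigma\le h_u$.
\end{proof}

\subsection{The measure of small sets}
From now on $u=0$ is allowed.

\begin{definition}
Let $\ep$ be admissible. A decreasing measurable partition $\xi\ge\eta_\Om$ with $h(\xi)<\infty$ is \emph{$\ep$-adapted} if there is a measurable $N:X\to\N$ such that, for $x,y$ in a set of full measure with $y\in\xi(x)$:
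\begin{enumerate}
\item[(i)] $y$ is in the charts of $x$ at all times $n\le-N(x)$;
\item[(ii)] if $y\in W^u(x)$, then $y\in\eta_u(x)$.
\end{enumerate}
\end{definition}

By Propositions \ref{P:eta} and \ref{P:jensen}, each $\eta_i$ is $\ep$-adapted for every admissible $\ep$. The next lemma is our substitute for the regularity of holonomies.

\begin{lemma}\label{L:key}
Let $\xi$ be $\ep$-adapted, let $0\le k\le u$, let $\beta\le\eta_k$ be a finite partition, and let $\tau>0$. There are a set $L$ with $\mu(L)>1-\tau$ and an integer $j_0$ with the following property. If $x,y\in L$, $y\in\xi(x)$, and
\begin{equation}\label{close}
|y_{-j}-x_{-j}|\le e^{-j(\la_{k+1}+4\ep)}
\end{equation}
for some $j\ge j_0$, then $y\in\beta(x)$.
\end{lemma}

\begin{proof}
Choose a subset of $\Gamma$ of full measure on which (i) and (ii) hold, $\eta_k(x)=\eta_u(x)\cap W^k(x)$, the partition $\eta_k$ refines $\beta$, and $\xi$ is generated by countably many measurable sets. By Lusin's theorem it contains a compact set $L$ with $\mu(L)>1-\tau$ on which the indicator functions of these sets and of the elements of $\beta$ are continuous, and on which $N\le N_0$ and $\ell\le\ell_1$ for some constants $N_0,\ell_1$.

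Let $x,y\in L$ with $y\in\xi(x)$ satisfy \eqref{close}. Then $|y_{-j}-x_{-j}|_{-j}\le\ell_1e^{-j(\la_{k+1}+3\ep)}$. Apply Lemma \ref{L:cone} on the time interval $[-j,-N_0]$. Its two alternatives give
\begin{equation}\label{alt}
|y_{-n}-x_{-n}|\le\max\big\{e^{-(n-N_0)(\la_k-2\ep)},\ \ell_1e^{-\ep j}\big\}\qquad(N_0<n\le j).
\end{equation}

If no $j_0$ works, there are such pairs, lying in different elements of $\beta$, with $j\to\infty$. Let $(x,y)\in L\times L$ be a limit point. By continuity, $y\in\xi(x)$ and $y\notin\beta(x)$. By \eqref{alt},
\[
|y_{-n}-x_{-n}|\le e^{-(n-N_0)(\la_k-2\ep)}\quad\text{for all }n>N_0 .
\]
Thus $y\in W^k(x)$; for $k=0$ the right side is zero and $y=x$. By (ii), $y\in\eta_u(x)\cap W^k(x)=\eta_k(x)$. So $y\in\beta(x)$, a contradiction.
\end{proof}

All remaining upper bounds on entropy come from the following estimate. For the weights used in its proof, compare \cite{To}.

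\begin{proposition}\label{P:count}
Let $\xi$ be $\ep$-adapted, put $a_k=H(T^{-1}\xi|\xi\vee\eta_k)$ for $0\le k\le u$, and let $\sigma>0$. There are a set $G$ with $\mu(G)>1-\sigma$ and an integer $n_*$ with the following property. Let $n\ge n_*$, $p\ge0$ and $0\le k_0\le\dots\le k_{n-1}\le u$ be integers. If $Z\subset G\cap\xi(x)$ satisfies
\begin{equation}\label{small}
\diam\pi(T^{-p}Z)\le e^{-(p+j)(\la_{k_j+1}+4\ep)}\qquad(0\le j<n),
\end{equation}
then its outer measure satisfies
\[
\mu^\xi_x(Z)\le\exp\Big(\sigma n-\sum_{j<n}\big(h(\xi)-a_{k_j}\big)\Big).
\]
\end{proposition}

\begin{proof}
By \eqref{mart} there are finite partitions $\beta_k\le\eta_k$ such that the functions
\[
\phi_k(y)=-\log\mu_y^{\xi\vee\beta_k}\big((T^{-1}\xi)(y)\big)
\]
have integrals less than $a_k+\sigma/4$. Let $b=\max_k\#\beta_k$. Choose $\tau>0$ so small that $\sum_{l\le2\tau n}\binom nlb^l\le e^{\sigma n/4}$ for all large $n$. By Lemma \ref{L:key}, take $L$ with $\mu(L)>1-\tau$ and $j_0$ that work for all the $\beta_k$ at once.

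By Egorov's theorem there is $G$ with $\mu(G)>1-\sigma$ on which \eqref{chain} holds and the Birkhoff averages of $I_\xi$, $\phi_0,\dots,\phi_u$ and $1_L$ converge uniformly. The sequence $(k_j)$ is constant on each of at most $u+1$ intervals. So there is $n_*$, independent of this sequence, such that for $n\ge n_*$ and $y\in G$
\begin{equation}\label{typ}
\mu^\xi_y\big((T^{-n}\xi)(y)\big)\le e^{-nh(\xi)+\sigma n/4},\qquad
\sum_{j<n}\phi_{k_j}(T^jy)\le\sum_{j<n}a_{k_j}+\frac{\sigma n}2,
\end{equation}
and the set of bad times $\mathcal I(y)=\{0\le j<n:\ j<j_0\text{ or }T^jy\notin L\}$ has at most $2\tau n$ elements.

Divide $Z$ according to the set $\mathcal I(y)$ and the elements $\beta_{k_j}(T^jy)$, $j\in\mathcal I(y)$. There are at most $e^{\sigma n/4}$ pieces. Fix one piece $Z'$, and let $y,y'\in Z'$ lie in the same atom $F$ of $T^{-j}\xi$, where $j<n$. Then $T^jy$ and $T^jy'$ lie in the same element of $\beta_{k_j}$. If $j$ is bad, this holds by the definition of $Z'$. Otherwise it follows from \eqref{small} and Lemma \ref{L:key}, applied to $T^jy,T^jy'$ with $p+j$ in place of $j$.

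Thus $T^j(F\cap Z')$ lies in a single atom of $\xi\vee\beta_{k_j}$. Let $\mu_F$ be the conditional measure of that atom. To each atom $F'\subset F$ of $T^{-j-1}\xi$ that meets $Z'$ give the weight $\mu_F(T^jF')$. For fixed $F$ these weights sum to at most $1$. The weight of $F'$ equals $e^{-\phi_{k_j}(T^jy)}$ for every $y\in F'\cap Z'$. Multiplying weights along nested atoms, we obtain by induction
\[
\sum_y\exp\Big(-\sum_{j<n}\phi_{k_j}(T^jy)\Big)\le1,
\]
where $y$ runs over one point of $Z'$ from each atom of $T^{-n}\xi$ meeting $Z'$. By the second inequality in \eqref{typ}, there are at most $\exp(\sum_ja_{k_j}+\sigma n/2)$ such atoms. The first inequality in \eqref{typ} bounds the measure of each. Summing over the atoms and the pieces gives the result.
\end{proof}

\subsection{The entropy formula characterizes SRB measures}

\begin{proposition}\label{P:hu}
$h(\mu|\bP)=h_u$.
\end{proposition}

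\begin{proof}
By \eqref{hxi}, $h_u\le h(\mu|\bP)$. For the converse, fix an admissible $\ep$ and a finite partition $\cP_0$. If $u=0$, put $r_0=1$ and $S=X$. Apply Lemma \ref{L:mane} with $\rho=r_0\ell^{-2}$, and refine the result by $\cP_0$ and $\{S,X\setminus S\}$. Call this partition $\cP$, and put $\xi=\cP^-$.

\emph{The partition $\xi$ is $\ep$-adapted.} We have $h(\xi)\le H(\cP)<\infty$, and (i) holds with $N=0$. Condition (ii) is trivial if $u=0$. Let $u\ge1$ and $y\in\xi(x)\cap W^u(x)$. For $n\ge0$ we have $T^{-n}y\in V(T^{-n}x)$, so $d(T^{-n}x,T^{-n}y)\le r_0$ by Proposition \ref{P:unst}(a). These two points are both outside $S$ or both in $S$. In the second case they lie in one plaque, by \eqref{plaque}. Hence $y\in\eta_u(x)$.

\emph{One has $a_u\le h_u$.} Write $\eta=\eta_u$, so that $a_u=H(T^{-1}\cP|\xi\vee\eta)$. The partition $T^{-j+1}(\xi\vee\eta)$ refines $\eta\vee\bigvee_{l=1}^{j-1}T^{-l}\cP$. For $n,q\ge1$ the chain rule therefore gives
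\begin{align*}
na_u&\le H\Big(\bigvee_{j=1}^nT^{-j}\cP\,\Big|\,\eta\Big)
\le H(T^{-n-q}\eta|\eta)+\sum_{j=1}^nH(T^{-j}\cP|T^{-j-q}\eta)\\
&=(n+q)h_u+nH(\cP|T^{-q}\eta).
\end{align*}
By Proposition \ref{P:eta}(d), $T^{-q}\eta$ increases to the partition into points. Divide by $n$, let $n\to\infty$, and then let $q\to\infty$.

\emph{Conclusion.} Let $Y,C,D$ be as in Proposition \ref{P:dim}. They do not depend on $\ep$. Take $\sigma<\mu(Y)$ and $G$ as in Proposition \ref{P:count}. Then $\mu^\xi_x(G\cap Y)>0$ for some $x$. For each $n$, divide $G\cap Y\cap\xi(x)$ into at most $Ce^{4\ep Dn}$ sets $Z$ with $\diam\pi Z\le e^{-4\ep n}$. Since $\la_{u+1}=0$, each satisfies \eqref{small} with $p=0$ and all $k_j=u$. So for large $n$
\[
0<\mu^\xi_x(G\cap Y)\le C\exp\big(n(4\ep D+\sigma-h(\xi)+a_u)\big).
\]
Letting $n\to\infty$ and then $\sigma\to0$, we find
\[
h(\cP_0^-)\le h(\xi)\le a_u+4\ep D\le h_u+4\ep D .
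\]
Both $\ep$ and $\cP_0$ were arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThA} (ergodic case)]
If $u=0$, Proposition \ref{P:hu} gives $h(\mu|\bP)=0=\Sigma$. If $u\ge1$, Propositions \ref{P:hu} and \ref{P:jensen} give $h(\mu|\bP)\le\Sigma<\infty$, with equality exactly when $\mu$ is a random SRB measure.
\end{proof}

\subsection{Entropy, exponents and dimension}

\begin{proof}[Proof of Theorem \ref{ThB}]
Define
\[
\gamma_i=\frac{h_i-h_{i-1}}{\la_i}\ge0,\qquad\delta_i=\gamma_1+\dots+\gamma_i .
\]
By Proposition \ref{P:hu}, $h(\mu|\bP)=\sum_i\gamma_i\la_i$. Write $\mu^i_x=\mu^{\eta_i}_x$. In view of Lemma \ref{L:sub}(a), it remains to show that $\mu^i_x$ has pointwise dimension $\delta_i$ at a.e.\ $x$, and that $\gamma_i\le m_i$. For $\xi=\eta_i$, Proposition \ref{P:eta}(b) gives $a_k=h_k$ when $k\le i$.

\smallskip\emph{Step 1: the lower dimension is at least $\delta_i$.}
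Fix $\ep,\sigma$, and take $G$ from Proposition \ref{P:count} with $\xi=\eta_i$. For large $t$ put
\[
n_0=0,\qquad n_k=\Big\lfloor\frac t{\la_k+4\ep}\Big\rfloor\quad(1\le k\le i),\qquad n=n_i .
\]
Let $k_j=k$ for $n_k\le j<n_{k+1}$, where $0\le k<i$. Then
\[
\sum_{j<n}(h_i-h_{k_j})=\sum_{k=1}^in_k(h_k-h_{k-1}).
\]
The set $Z=G\cap\eta_i(x)\cap B_d(x,e^{-t}/2)$ satisfies \eqref{small} with $p=0$. So the lower pointwise dimension of $\mu^i_x|_G$ at $x$ is at least
\[
\sum_{k=1}^i\frac{h_k-h_{k-1}}{\la_k+4\ep}-\frac\sigma{\la_i}.
\]
By Lemma \ref{L:sub}(b), the same holds for $\mu^i_x$ at a.e.\ $x\in G$. Let $\sigma\to0$ and then $\ep\to0$.

\smallskip\emph{Step 2: the upper dimension is at most $\delta_i$.}
This is the counting argument of \cite{LY2}. We use induction on $i$, starting from the point masses $\mu^0_x$. Fix $0<\sigma<\la_i$ and put $r_n=e^{-n(\la_i-\sigma)}$. Recall that $T^{-n}\eta_i\vee\eta_{i-1}=T^{-n}\eta_{i-1}$. By \eqref{chain} and Proposition \ref{P:eta}(d), there is a set $G$ with $\mu(G)>1-\sigma$ such that, for all large $n$ and all $y\in G$, the atom $F=(T^{-n}\eta_i)(y)$ satisfies
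\[
\diam_dF\le r_n,\qquad\mu^i_y(F)\ge e^{-n(h_i+\sigma)},\qquad\mu^{i-1}_y(F)\le e^{-n(h_{i-1}-\sigma)} .
\]
By the induction hypothesis and Lemma \ref{L:sub}(b), for a.e.\ $x\in G$ and large $n$,
\[
\mu^{i-1}_x\big(G\cap B_d(x,r_n)\big)\ge r_n^{\delta_{i-1}+\sigma}.
\]
So at least $r_n^{\delta_{i-1}+\sigma}e^{n(h_{i-1}-\sigma)}$ atoms of $T^{-n}\eta_i$ meet $G\cap\eta_{i-1}(x)\cap B_d(x,r_n)$. They all lie in $\eta_i(x)\cap B_d(x,2r_n)$. Hence
\[
\mu^i_x\big(B_d(x,2r_n)\big)\ge r_n^{\delta_{i-1}+\sigma}e^{-n(h_i-h_{i-1}+2\sigma)} .
\]
The upper dimension at $x$ is therefore at most
\[
\delta_{i-1}+\sigma+\frac{h_i-h_{i-1}+2\sigma}{\la_i-\sigma},
\]
which tends to $\delta_i$ as $\sigma\to0$.

\smallskip\emph{Step 3: $\gamma_i\le m_i$.}
Fix an integer $M\ge1$ with $M(\la_{i-1}-\la_i)/2>\la_i+1$. Then fix $\ep$ and $\sigma<1$, and take $G$ as in Step 1. Choose $x\in\Gamma$ with $\mu^i_x(G)>0$ at which Proposition \ref{P:eta}(a),(c) hold. For large $n$ put
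\[
p=Mn,\qquad s=e^{-(p+n)(\la_i+4\ep)} .
\]
Constants $C$ below do not depend on $n$.

For $y,z\in\eta_i(x)$, Lemmas \ref{L:char} and \ref{L:cone} show that $w=y_{-p}-z_{-p}$ is $i$-fast and that $|w|_{-p}\le Ce^{-p(\la_i-2\ep)}$. Since $\dim E_i=m_i$, we can divide $\eta_i(x)$ into at most
\[
C\big(e^{-p(\la_i-2\ep)}/s\big)^{m_i}=Ce^{nm_i(\la_i+4\ep+6M\ep)}
\]
sets, on each of which $|\Pi_iw|_{-p}\le s$ for all pairs $y,z$. Consider such a pair. If $w$ is not $(i-1)$-fast, then $|w|_{-p}=|\Pi_iw|_{-p}\le s$. If it is $(i-1)$-fast, then Lemma \ref{L:cone}(a) and the choice of $M$ give $|w|_{-p}\le Ce^{-p(\la_{i-1}-2\ep)}\le s$ for large $n$.

So each of these sets satisfies \eqref{small} with all $k_j=i-1$. By Proposition \ref{P:count},
\[
0<\mu^i_x(G)\le C\exp\Big(n\big[m_i(\la_i+4\ep+6M\ep)+\sigma-(h_i-h_{i-1})\big]\Big).
\]
Let $n\to\infty$ and then $\sigma,\ep\to0$. This gives $h_i-h_{i-1}\le m_i\la_i$.

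\smallskip
Finally, $\Sigma-h(\mu|\bP)=\sum_i(m_i-\gamma_i)\la_i$ vanishes exactly when $\delta_u=m$. The last assertion of the theorem thus follows from the ergodic case of Theorem \ref{ThA}.
\end{proof}

\section{The non-ergodic case}\label{S6}
Let $\mu$ satisfy (A1) and (A2), and let $\mu=\int\mu_{e(x)}\,d\mu(x)$ be its ergodic decomposition. Since $\bP$ is ergodic, almost every component has marginal $\bP$. Almost every component also satisfies (A1) and (A2). The exponents at $x$, the dimension $m(x)$ and the metric $d$ near $x$ are those of $\mu_{e(x)}$. With this understanding, the definitions of $W^u(x)=\{y:\chi(x,y)<0\}$ and of a subordinate partition are unchanged.

\begin{lemma}\label{L:hopf}
Suppose that $\Sigma>0$ a.e., and let $\eta$ be subordinate to $W^u$ for $\mu$. Then $\mu$ is a random SRB measure if and only if $\pi_*\mu^\eta_x\ll\cH^{m(x)}$ for a.e.\ $x$.
\end{lemma}

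\begin{proof}
We use Hopf's argument. Probability measures on $X$ are separated by countably many functions of the form $1_F(\om)g(x_{-k},\dots,x_0)$, with $g$ bounded and Lipschitz. The backward Birkhoff averages of such a function have the same limits at $x$ and at any $y\in W^u(x)$. So, on a set of full measure, $y\in W^u(x)$ implies $\mu_{e(y)}=\mu_{e(x)}$. Thus $\eta$ refines the ergodic decomposition. By transitivity of conditional measures, the $\mu^\eta_x$ are also conditional measures for almost every component. As $\eta$ is subordinate to $W^u$ for almost every component, Lemma \ref{L:sub}(c) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThA} (general case)]
Relative entropy satisfies the usual decomposition formula (see \cite{KL}):
\[
h(\mu|\bP)=\int h(\mu_{e(x)}|\bP)\,d\mu(x).
\]
By the ergodic case, $h(\mu_{e(x)}|\bP)\le\Sigma(x)$ a.e. Where $\Sigma(x)>0$, equality holds exactly when $\mu_{e(x)}$ is SRB. Integration gives the inequality in the theorem, and gives \eqref{pesin} for SRB measures. If \eqref{pesin} holds with both sides finite, then equality holds for almost every component. If also $\Sigma>0$ a.e., then $\mu$ is SRB.

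Finally assume (H2) and (H5), and let $F\subset\cB$ be the compact set in (H5), of box-counting dimension $D_F$. Almost every component $\mu_e$ gives positive mass to $\pi^{-1}F$. If $\mu_e$ has no positive exponent, its entropy is zero. Otherwise, some unstable conditional measure of exact dimension $\delta_u$ gives positive mass to a set $V(y)\cap\pi^{-1}F$. Since $\pi$ is bi-Lipschitz on $V(y)$, this forces $\delta_u\le D_F$. By Theorem \ref{ThB},
\[
h(\mu_e|\bP)\le\la_1\delta_u\le D_F\int\log K\,d\mu_e .
\]
Hence $h(\mu|\bP)\le D_F\int\log K\,d\mu<\infty$.
\end{proof}

\end{document}
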